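# A short proof of Brown's theorem on Dedekind zeta motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a totally real field and $n\ge3$ odd. Brown proved that $\mathrm{Ext}^1_{\mathrm{MT}(k)}(\mathbb Q(0),\mathbb Q(n))$ is generated by the motives of hyperbolic simplices, and that its determinant has a canonical generator whose regulator is a rational multiple of $\zeta_k^*(1-n)$. We give a short proof. We construct one cohomology class of odd degree with values in this Ext group, and obtain the zeta motive as its top cup power. Cusps are removed by a dilation, so only compact simplices occur.

## 1. Statement and background

Homology has rational coefficients unless stated otherwise, and $x\sim y$ means $x\in\mathbb Q^\times y$. A star denotes a leading Laurent coefficient.

Let $k$ be totally real of degree $r$, let $n\ge2$, and put $d=2n-1$. Let $a\in k^\times$ be positive under exactly $t\ge1$ embeddings $\sigma_1,\dots,\sigma_t$, and extend these to embeddings $\overline{\mathbb Q}\to\mathbb C$. Put
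$$q=-ax_0^2+x_1^2+\dots+x_d^2,\qquad \delta=(-1)^{n-1}a .$$
Let $\chi$ be the character by which $\mathrm{Gal}(\overline{\mathbb Q}/k)$ acts on $\sqrt\delta$. Let $E$ be the $\chi$-eigenspace of $\mathrm{Ext}^1_{\mathrm{MT}(\overline{\mathbb Q})}(\mathbb Q(0),\mathbb Q(n))$.

The **principal case** is $a=1$ with $n$ odd. Then
$$t=r,\qquad L(\chi,\cdot)=\zeta_k,\qquad E=\mathrm{Ext}^1_{\mathrm{MT}(k)}(\mathbb Q(0),\mathbb Q(n)).$$

**The manifold.** Let $Q\subset\mathbb P^d$ be the quadric $q=0$, and put $U=\mathbb P^d\setminus Q$. The group $G=\mathrm{SO}(q)(k)/\{\pm1\}$ acts on $U$ and preserves
$$\omega=\sqrt\delta\;q^{-n}\sum_j(-1)^jx_j\,dx_0\wedge\cdots\widehat{dx_j}\cdots\wedge dx_d .$$
For $1\le\nu\le t$, the set $\mathbb H_\nu=\{\sigma_\nu q<0\}\subset\mathbb P^d(\mathbb R)$ is the Klein model of hyperbolic $d$-space. In unit ball coordinates its volume form is $\mathrm{vol}_\nu=\pm(1-|y|^2)^{-n}dy_1\cdots dy_d$. We can therefore orient it so that
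$$\sigma_\nu\omega=i^{\,n-1}\,\mathrm{vol}_\nu\quad\text{on }\mathbb H_\nu. \tag{1}$$
Put $X=\mathbb H_1\times\dots\times\mathbb H_t$. Let $\Gamma$ be a torsion-free subgroup of finite index in $\mathrm{SO}(q)(\mathcal O_k)/\{\pm1\}$, and put $M=\Gamma\backslash X$.

**Quadric motives.** Let $Y\subset U(k)$ be the set of points represented by vectors $y\in k^{2n}$ with $q(y)=-a$. The span of any points of $Y$ is non-degenerate, because it contains a negative vector for the Lorentzian form $\sigma_1q$.

A *rational simplex* $s$ is a tuple of $2n$ independent points of $Y$. It defines a compact geodesic simplex in each $\mathbb H_\nu$, whose signed volume we call $v_\nu(s)$. The union $P_s$ of its facet hyperplanes crosses $Q$ normally. Its *quadric motive* is
$$h(s)=H_d(U,\,U\cap P_s)\in \mathrm{MT}(\overline{\mathbb Q}).$$

A *framing* of a motive consists of maps $\mathbb Q(0)\to\mathrm{gr}^W_0$ and $\mathrm{gr}^W_{-2n}\to\mathbb Q(n)$. Framed motives, modulo morphisms respecting the framings, form a vector space containing $E$. We write $[h(s)]$ for $h(s)$ framed by the geodesic simplex and by $\omega$. These definitions are from [Go].

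**The regulator.** Take an extension $0\to\mathbb Q(n)\to\mathcal E\to\mathbb Q(0)\to0$ and its Hodge realisation at $\sigma_\nu$. Let $\xi$ be a rational Betti lift of $1$. Let $\varphi\in F^n\mathcal E^\vee_{\mathbb C}$ be the unique element extending the standard functional $(2\pi i)^n\mathbb Q\hookrightarrow\mathbb C$ on $\mathbb Q(n)$. Set
$$\rho_\nu(\mathcal E)=\mathrm{Re}\big(\varphi(\xi)/(2\pi i)^{n-1}\big).$$
We view $\bigwedge^tE$ as the alternating tensors in $E^{\otimes t}$. Then $R=\rho_1\otimes\dots\otimes\rho_t$ sends $\varepsilon_1\wedge\dots\wedge\varepsilon_t$ to $\det(\rho_\nu(\varepsilon_j))$.

**Theorem.**

1. *The line $\det E=\bigwedge^tE$ has a canonical generator $\mathrm{mot}(M)$. It is a linear combination of tensor products of framed quadric motives, and*
$$R(\mathrm{mot}(M))=(2\pi)^{(1-n)t}\,\mathrm{vol}(M)\sim L^*(\chi,1-n).$$
2. *Every extension with class in $E$ is a subquotient of a direct sum of motives $h(s)$. As a framed motive it equals a rational combination $\sum c_s[h(s)]$, and its regulators are $\rho_\nu=(2\pi)^{1-n}\sum c_sv_\nu(s)$.*
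3. *There are integral combinations $z_1,\dots,z_t$ of rational simplices with*
$$\det\big(v_\nu(z_j)\big)\sim\pi^{(n-1)t}L^*(\chi,1-n).$$

In the principal case this is Theorems 1.1 and 1.2 and Corollaries 1.3 and 1.4 of [Br]. The zeta motive $\mathrm{mot}_n(k)$ is $\mathrm{mot}(M)$ divided by the index of $\Gamma$. Other values of $a$ give Brown's variants for quadratic extensions of $k$. Brown uses the cohomological motives $h(s)^\vee(n)$; to obtain his form of part 2, apply ours to $\mathcal E^\vee(n)$ and dualise.

The arXiv text of [Br] has $\pi^n$ where we have $\pi^{n-1}$, both in the regulator and in the volume formula. Our normalisation is the one that makes the powers of $\pi$ cancel, as intended there. For example, when $k=\mathbb Q$ and $n=3$ one has $\mathrm{vol}(M)\sim\zeta(3)=-4\pi^2\zeta'(-2)$.

### Previous work

Borel [Bo77] related zeta values to his regulator on $K$-theory, and Beilinson [Be] compared that regulator with the Hodge regulator. Zagier [Za] computed zeta values at $2$ from quotients of products of hyperbolic $3$-spaces. Goncharov [Go] introduced quadric motives and attached an extension to each odd-dimensional hyperbolic manifold of finite volume.

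Brown [Br] combined the last two ideas. His is the only proof of the theorem that I know in the literature. He tiles $M$ by products of simplices, blows up their ideal vertices, and computes the resulting motives and periods. He then proves invariance under subdivision, shows that a motivic coproduct vanishes, and obtains antisymmetry from Galois conjugates of the tiling.

Recently Kupers, Rudenko and Sierra [KRS] proved a determinant formula for every number field, with multiple polylogarithms in place of hyperbolic volumes. Their proof uses $E_\infty$-homology, Borel's work on regulators, and the automorphic results of Borel and Yang [BY].

### What is new

The new contribution is the proof, which needs none of the steps of Brown's argument just listed. It also uses neither [Bo77], nor the comparison of regulators, nor [BY], nor any theorem of [Br] or [Go] on quadric motives. It consists of two constructions.

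- Section 3 builds a cycle for $G$ on which $v_1\cup\dots\cup v_t$ takes the value $\mathrm{vol}(M)$. Each cusp is replaced by a rational multiple of a compact slab.
- Section 4 builds an $E$-valued class $e$ of degree $d$ whose regulators are the $v_\nu$, up to normalisation. It comes from a complex of copies of $U$. Since $U$ has only two non-zero homology groups, the result is automatically an extension of $\mathbb Q(0)$ by $\mathbb Q(n)$.

The motive $\mathrm{mot}(M)$ is the value of $e\cup\dots\cup e$ on the cycle. It is alternating because $d$ is odd.

The choice of $M$ and the final comparison of ranks follow Brown. The volume cocycle, and the use of dilations to kill homology classes, are familiar from the theory of scissors congruences [Du]. The class $e$ is a motivic analogue of the Cheeger–Simons Euler class. Other fundamental classes for cusped manifolds appear in [Go] and [KKK].

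## 2. Standard facts

We use five general results.

**(F1) Mixed Tate motives** [DG, §§1–2]. Let $A^\bullet$ be a bounded complex of smooth varieties over $\overline{\mathbb Q}$ whose motives are mixed Tate, with differentials that are integral combinations of morphisms. It has functorial homology objects $H_m(A)\in\mathrm{MT}(\overline{\mathbb Q})$, and there is a spectral sequence $H_j(A^p)\Rightarrow H_{j-p}(A)$. The Betti realisation is exact and faithful, and is computed by the total complex of singular chains. The Hodge filtration on the dual is computed by logarithmic forms on compatible compactifications.

**(F2) Ranks** [Bo74], [DG]. For a number field $k'$, the group $\mathrm{Ext}^1_{\mathrm{MT}(k')}(\mathbb Q(0),\mathbb Q(n))$ is the space of Galois invariants in the same group over $\overline{\mathbb Q}$. Its dimension is $r_1+r_2$ for odd $n$ and $r_2$ for even $n$. Applying this to $k$ and $k(\sqrt\delta)$ gives $\dim E=t$.

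**(F3) Pole order** [De, 3.1.10–11]. Along a smooth divisor, filter meromorphic forms by placing a $j$-form in step $p$ if $j\ge p$ and its pole has order at most $j-p+1$. The inclusion of the logarithmic complex, with its Hodge filtration, is a filtered quasi-isomorphism. In particular $\omega$ lies in step $n$.

**(F4) Reduction theory** [Bo69, §17], [BJ, III.2.21]; see also [KKK, §3.2]. The group $G$ commensurates $\Gamma$, and $M$ has finite volume. If $q$ is anisotropic, then $M$ is compact.

Otherwise $t=r$, and there are finitely many $\Gamma$-orbits of isotropic lines $\ell\subset k^{2n}$. For such a line, use upper half-space models of the $\mathbb H_\nu$ with $\sigma_\nu\ell$ at infinity and heights $\eta_\nu$. The stabiliser $\Lambda\subset\Gamma$ of $\ell$ preserves the horoball $B=\{\eta_1\cdots\eta_t\ge c\}$, and $\Lambda\backslash\partial B$ is compact. For large $c$ the cusps $\Lambda\backslash B$, one for each orbit, embed disjointly in $M$. Removing their interiors leaves a compact connected manifold $M_0$.

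**(F5) Siegel's volume formula.** One has $\mathrm{vol}(M)\sim\pi^{(n-1)t}L^*(\chi,1-n)$. The appendix derives this from the Tamagawa number of $\mathrm{SO}(q)$.

## 3. A cycle with the volume of $M$

Let $C_*$ be the complex of smooth singular chains on $X$. Let $X^\circ\subset X$ be the set of points with trivial stabiliser in $G$. It is dense, since $G$ is countable and the fixed set of a non-trivial isometry has measure zero. The simplices with all vertices in $X^\circ$ span a subcomplex $C^\circ_*$ of free $\mathbb Q[G]$-modules. Integration of $\mathrm{vol}=\mathrm{vol}_1\wedge\dots\wedge\mathrm{vol}_t$ is well defined on the $G$-coinvariants of these complexes.

**Lemma 1.** *There is a cycle $Z^\circ\in(C^\circ_{dt})_G$ with $\int_{Z^\circ}\mathrm{vol}=\mathrm{vol}(M)$.*

*Proof.* Choose the horospheres $\partial B$ so that they meet $X^\circ$. The homology of a connected manifold can be computed using only simplices with vertices in a prescribed non-empty subset, by dragging vertices along paths. So we may take all chains below to have vertices in the image of $X^\circ$. By lifting to $X$, they define elements of $(C_*^\circ)_G$.

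If $M$ is compact, take a fundamental cycle. Otherwise choose a fundamental cycle $b_\ell$ on each component $\Lambda\backslash\partial B$ of $\partial M_0$. Choose a relative fundamental cycle $m$ of $M_0$ with $\partial m=\sum b_\ell$.

Fix one cusp $\ell$ and a second isotropic line $\ell'$ over $k$. Let $g\in G$ act by $2$ on $\ell$, by $1/2$ on $\ell'$, and trivially on $(\ell+\ell')^\perp$. It doubles every height, so $gB=\{\eta_1\cdots\eta_t\ge2^tc\}$. Since $g$ fixes $\ell$ and commensurates $\Gamma$, the group $\Lambda'=\Lambda\cap g\Lambda g^{-1}$ has finite indices
$$\alpha=[\Lambda:\Lambda'],\qquad\beta=[g\Lambda g^{-1}:\Lambda'].$$
The slab
$$W=\Lambda'\backslash(B\setminus\operatorname{int}gB)\cong(\Lambda'\backslash\partial B)\times[0,1]$$
is compact and connected, and
$$\mathrm{vol}(W)=\mathrm{vol}(\Lambda'\backslash B)-\mathrm{vol}(\Lambda'\backslash gB)=(\alpha-\beta)\,\mathrm{vol}(\Lambda\backslash B).$$
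In particular $\alpha>\beta$.

The two ends of $W$ cover $\Lambda\backslash\partial B$, through the identity and through $g^{-1}$, with degrees $\alpha$ and $\beta$. Let $b'$ and $b''$ be the full preimages of $b_\ell$ under these coverings. Choose a relative fundamental cycle $w$ of $W$ with $\partial w=b''-b'$. In the $G$-coinvariants, $b'=\alpha b_\ell$ and $b''=\beta b_\ell$. Hence $w_\ell=w/(\alpha-\beta)$ has boundary $-b_\ell$ and has the same volume as the cusp. Take $Z^\circ=m+\sum w_\ell$. ∎

Next we pass to simplices with rational vertices. A *generic $p$-simplex* is a tuple
$$s=((g_0,y_0),\dots,(g_p,y_p))\in(G\times Y)^{p+1}$$
in which any $2n$ or fewer of the $y_j$ are independent. The labels $g_j$ serve only to make the action of $G$ free.

Let $S_*$ be the chain complex of generic simplices. The affine quadric $q=-a$ has a rational point, so stereographic projection shows that $Y$ is Zariski dense. Any finite set of generic simplices can therefore be coned off from a common new vertex. Thus $S_*$ is a free resolution of $\mathbb Q$. Let $\mathcal K$ be the $\Delta$-complex of $G$-orbits of generic simplices; its chain complex is $(S_*)_G$.

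Represent $\sigma_\nu y_j$ by the vector $\hat y_j$ on the upper sheet of $\sigma_\nu q=-\sigma_\nu a$. The geodesic simplices
$$\Delta_\nu(s):(\lambda_0,\dots,\lambda_p)\longmapsto\Big[\sum\lambda_j\hat y_j\Big]\in\mathbb H_\nu$$
define an equivariant chain map on $S_*$. By Stokes' theorem, $v_\nu(s)=\int_{\Delta_\nu(s)}\mathrm{vol}_\nu$ is a real $d$-cocycle on $\mathcal K$.

**Proposition 2.** *There are a finite subcomplex $K\subset\mathcal K$, which is a union of $dt$-simplices, and a rational $dt$-cycle $Z$ on $K$ with*
$$\langle v_1\cup\dots\cup v_t,\,Z\rangle=\mathrm{vol}(M).$$

*Proof.* Write $s[j,j']$ for the face of $s$ with vertices $j,\dots,j'$. The Alexander–Whitney diagonal, followed by the cross product, gives an equivariant chain map $\Phi:S_*\to C_*$:
$$\Phi(s)=\sum_{0=p_0\le\dots\le p_t=p}\Delta_1(s[p_0,p_1])\times\dots\times\Delta_t(s[p_{t-1},p_t]).$$
For $p=dt$, only the term with all factors of dimension $d$ contributes to the integral of $\mathrm{vol}$. Fubini's theorem then gives $\int_{\Phi(s)}\mathrm{vol}=(v_1\cup\dots\cup v_t)(s)$.

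Since $C_*^\circ$ is free and $S_*$ is acyclic, there is an equivariant chain map $\psi:C^\circ_*\to S_*$ preserving augmentations. Since $C_*$ is acyclic, $\Phi\psi$ is equivariantly homotopic to the inclusion $C^\circ_*\subset C_*$. Hence $Z=\psi(Z^\circ)$ has the required pairing. Let $K$ consist of its simplices and their faces. ∎

## 4. The motivic volume class

The complement of a smooth quadric in $\mathbb P^m$ over $\overline{\mathbb Q}$ has a mixed Tate motive, by the cell decomposition of the quadric and the Gysin triangle. Its complex points form the space $\{\sum y_j^2=1\}/\pm1$, which deformation retracts onto $\mathbb{RP}^m$. So its homology vanishes above degree $m$.

For $U$ itself, the only non-zero groups are $H_0(U)=\mathbb Q(0)$ and $H_d(U)$. By the Gysin sequence, the latter is isomorphic to $\mathbb Q(n)$. In coordinates with $q=\sum y_j^2$, the integral of $\omega$ over $\mathbb{RP}^d$ is
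$$\pm\tfrac12\, i^n\,\mathrm{vol}(S^d)=\pm(\pi i)^n/(n-1)!\,.$$
We can therefore fix $H_d(U)\cong\mathbb Q(n)$ so that $\omega$ is the standard functional. As $G$ preserves $\omega$, it acts trivially on $H_*(U)$.

**Proposition 3.** *Let $K$ be as in Proposition 2. There is a linear map $e:H_d(K)\to E$ such that, for every cycle $z=\sum c_ss$:*

- *(a) $\rho_\nu(e(z))=(2\pi)^{1-n}\sum c_sv_\nu(s)$;*
- *(b) $e(z)=\sum c_s[h(s)]$ as framed motives;*
- *(c) if $e(z)\ne0$, the corresponding extension is a subquotient of $\bigoplus_{s\in K_d}h(s)$.*

*Proof.* **Construction.** For a generic simplex $s$, let $U_s$ be the intersection of $U$ with the span of its vertices. Let $\widetilde K_p$ be the set of generic $p$-simplices lying over $K$. Define two complexes of varieties by
$$A^p=\{(s,x):s\in\widetilde K_p,\ x\in U_s\}/G\quad\subset\quad T^p=(\widetilde K_p\times U)/G .$$
Each term is a finite disjoint union, with one copy of $U_s$ or of $U$ for each $p$-simplex of $K$. The differential is the simplicial coboundary
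$$(s',x)\longmapsto\sum_{(s,j):\ \partial_js=s'}(-1)^j(s,x).$$
The sum is finite because $K$ is finite and $G$ acts freely.

Since $G$ acts trivially on $H_*(U)$, the spectral sequence of $T$ has second page $H^p(K)\otimes H_j(U)$. Only the rows $j=0$ and $j=d$ are non-zero. There are no differentials between them, because $\mathrm{Hom}(\mathbb Q(0),\mathbb Q(n))=0$. We obtain an exact sequence
$$0\to H^d(K)\otimes\mathbb Q(n)\to H_0(T)\to H^0(K)\otimes\mathbb Q(0)\to0. \tag{2}$$
Pull it back along $1\in H^0(K)$ and push it out along $z:H^d(K)\to\mathbb Q$. This gives an extension $\mathcal E_z$, whose class $e(z)$ is linear in $z$.

The complex $T$ is defined over $k$. An element $\tau\in\mathrm{Gal}(\overline{\mathbb Q}/k)$ therefore affects (2) only through the identification $H_d(U)\cong\mathbb Q(n)$. It multiplies $\omega$, and hence this identification, by $\chi(\tau)$. So $e(z)\in E$.

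**(a)** At $\sigma_\nu$, the Betti complex of $T$ is
$$\mathrm{Hom}_G\big(C_*(\widetilde K),\,C_*(U(\mathbb C))\big),$$
and its $0$-cycles are the equivariant chain maps. The chain map $\Delta_\nu$ thus gives a rational class $\xi$ in $H_0(T)$ lifting $1\in H^0(K)$.

Place the form $c_s\omega$ on the component of $T^d$ indexed by $s$. The resulting form is closed. Its pullback to $T^{d-1}$ vanishes, since $\partial z=0$ and $\omega$ is invariant. It therefore defines a functional $\varphi$ on the complex realisation of $H_0(T)$.

Every morphism in $T$ extends to the pair $(\mathbb P^d,Q)$, so $\varphi\in F^n$ by (F3). On $H^d(K)\otimes\mathbb Q(n)$, it is $z$ tensored with the standard functional. Hence $\xi$ and $\varphi$ compute the regulator of $\mathcal E_z$. By (1),
$$\varphi(\xi)=\sum c_s\int_{\Delta_\nu(s)}\sigma_\nu\omega=i^{\,n-1}\sum c_sv_\nu(s).$$

**(b)** For a $d$-simplex $s$, form the complex $A_s$ whose $p$-th term is the disjoint union of the $U_{s'}$ over the $p$-faces $s'$ of $s$. This is the complex defining the motive of the pair $(U,U\cap P_s)$, with $U$ placed in degree $d$. Thus $H_0(A_s)=h(s)$. Restriction to the $d$-simplices of $K$, and the inclusion $A\subset T$, give morphisms
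$$\bigoplus_{s\in K_d}h(s)\longleftarrow H_0(A)\longrightarrow H_0(T).$$
Let $N\subset H_0(A)$ be the preimage of $1\otimes\mathbb Q(0)\subset H^0(K)\otimes\mathbb Q(0)$. We obtain
$$\bigoplus_{s\in K_d}h(s)\longleftarrow N\longrightarrow\mathcal E_z. \tag{3}$$
The geodesic simplex $\Delta_\nu(s)$ lies in $U_s$ for every $s$, so $\Delta_\nu$ also defines a Betti class of $N$. Frame $N$ by this class and by the pullback of $\varphi$. Frame each summand $h(s)$ by $\Delta_\nu(s)$ and $c_s\omega$. Both arrows in (3) then respect the framings, which proves (b).

**(c)** We have $H_j(A^p)=0$ for $j>p$. No differential in the spectral sequence can therefore enter total degree $0$, and the graded pieces of $H_0(A)$ are subobjects of the $H_p(A^p)$. The same holds for each $A_s$.

The map $H_p(A^p)\to\bigoplus_sH_p(A^p_s)$ is injective. For $p\le d$, this is because every $p$-simplex of $K$ is a face of a $d$-simplex. For $p>d$, the source is zero. So the left arrow of (3) is injective.

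The image of the right arrow contains the class of $\xi$, so it surjects onto $\mathbb Q(0)$. If this image were a proper subobject, it would split $\mathcal E_z$. Hence the right arrow is surjective when $e(z)\neq0$. ∎

## 5. Proof of the theorem

Regard $e$ as a class in $H^d(K;E)$, and define
$$\mathrm{mot}(M)=\langle e\cup\dots\cup e,\,Z\rangle\in E^{\otimes t}.$$
By Propositions 2 and 3(a), and by (F5),
$$R(\mathrm{mot}(M))=(2\pi)^{(1-n)t}\langle v_1\cup\dots\cup v_t,Z\rangle=(2\pi)^{(1-n)t}\,\mathrm{vol}(M)\sim L^*(\chi,1-n). \tag{4}$$

By (F2), $E$ has a basis $\varepsilon_1,\dots,\varepsilon_t$. Write $e=\sum u_j\otimes\varepsilon_j$ with $u_j\in H^d(K;\mathbb Q)$. The $u_j$ anticommute because $d$ is odd, so
$$\mathrm{mot}(M)=\langle u_1\cup\dots\cup u_t,Z\rangle\;\varepsilon_1\wedge\dots\wedge\varepsilon_t. \tag{5}$$

**Part 1.** By (4) and (5), $\mathrm{mot}(M)$ is a non-zero element of the line $\det E$, and $R$ is injective on this line. So $\mathrm{mot}(M)$ is determined by $\mathrm{vol}(M)$, and does not depend on the choice of $Z$ or $K$. By Proposition 3(b), the cochain $s\mapsto[h(s)]$ is a cocycle representing $e$. Thus, if $Z=\sum m_ss$, then
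$$\mathrm{mot}(M)=\sum_s m_s\,[h(s[0,d])]\otimes[h(s[d,2d])]\otimes\dots\otimes[h(s[(t-1)d,td])].$$

**Part 2.** Since (5) is non-zero, the $u_j$ are linearly independent. This says exactly that $e:H_d(K)\to E$ is surjective. Proposition 3 now gives part 2 for every non-split extension $\mathcal E$. The split extension is a subquotient of $\mathcal E\oplus\mathcal E$.

**Part 3.** Choose integral cycles $z_1,\dots,z_t$ whose images under $e$ form a basis of $E$. The wedge of these images is a non-zero rational multiple of $\mathrm{mot}(M)$. Applying $R$ gives
$$\det(v_\nu(z_j))\sim\mathrm{vol}(M)\sim\pi^{(n-1)t}L^*(\chi,1-n).\qquad∎$$

## Appendix. The volume formula

This computation is classical; we include it to fix the power of $\pi$. Let $D$ be the discriminant of $k$. Give $H=\mathrm{SO}(q)$, which has dimension $nd$, the invariant top form obtained by wedging the above-diagonal entries on its Lie algebra.

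We use three facts from [We]. The Tamagawa number of $H$ is $2$. Its class number is finite. The volumes of the groups $H(\mathcal O_{\mathfrak p})$ are rational, and for almost all $\mathfrak p$ they equal
$$(1-\chi(\mathfrak p)\,\mathrm N\mathfrak p^{-n})\prod_{j=1}^{n-1}(1-\mathrm N\mathfrak p^{-2j}).$$
It follows that every arithmetic subgroup of $H(k\otimes\mathbb R)$ has covolume
$$\sim D^{nd/2}L(\chi,n)\prod_{j=1}^{n-1}\zeta_k(2j)\ \sim\ D^{1/2}\pi^{n(n-1)r}L(\chi,n).$$
The second step uses the Siegel–Klingen theorem $\zeta_k(2j)\sim D^{1/2}\pi^{2jr}$ [Kl], and the fact that $nd+n-1$ is odd.

At a real place $\sigma$, rescaling $x_0$ to put $\sigma q$ in standard form changes the measure by $|\sigma a|^{\pm d/2}$. The maximal compact subgroups have volume $\sim\mathrm{vol}\,\mathrm{SO}(d)\sim\pi^{n(n-1)}$ at the $t$ hyperbolic places, and volume $\mathrm{vol}\,\mathrm{SO}(2n)\sim\pi^{n^2}$ at the others. Dividing by these volumes gives
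$$\mathrm{vol}(M)\sim|D\,\mathrm Na|^{1/2}\,\pi^{-n(r-t)}L(\chi,n).$$

The conductor $\mathfrak f$ of $\chi$ is $(a)$ times the square of a fractional ideal. Put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, and define $\epsilon_\sigma\in\{0,1\}$ by $(-1)^{\epsilon_\sigma}=\operatorname{sign}\sigma\delta$. The function
$$(D\,\mathrm N\mathfrak f)^{s/2}\prod_\sigma\Gamma_{\mathbb R}(s+\epsilon_\sigma)\,L(\chi,s)$$
is invariant under $s\mapsto1-s$. The integer $n+\epsilon_\sigma$ is odd exactly at the $t$ hyperbolic places. The ratio $\Gamma_{\mathbb R}(n+\epsilon_\sigma)/\Gamma^*_{\mathbb R}(1-n+\epsilon_\sigma)$ is $\sim\pi^{1-n}$ at those places and $\sim\pi^{-n}$ at the others. Therefore
$$L^*(\chi,1-n)\sim|D\,\mathrm Na|^{1/2}\,\pi^{(1-n)t-n(r-t)}L(\chi,n)\sim\pi^{(1-n)t}\,\mathrm{vol}(M),$$
which is (F5).

## References

- [Be] A. Beilinson, *Higher regulators and values of L-functions*, J. Soviet Math. 30 (1985), 2036–2070.
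- [Bo69] A. Borel, *Introduction aux groupes arithmétiques*, Hermann, 1969.
- [Bo74] A. Borel, *Stable real cohomology of arithmetic groups*, Ann. Sci. École Norm. Sup. 7 (1974), 235–272.
- [Bo77] A. Borel, *Cohomologie de $SL_n$ et valeurs de fonctions zêta aux points entiers*, Ann. Scuola Norm. Sup. Pisa 4 (1977), 613–636.
- [BJ] A. Borel and L. Ji, *Compactifications of Symmetric and Locally Symmetric Spaces*, Birkhäuser, 2006.
- [BY] A. Borel and J. Yang, *The rank conjecture for number fields*, Math. Res. Lett. 1 (1994), 689–699.
- [Br] F. Brown, *Dedekind zeta motives for totally real number fields*, Invent. Math. 194 (2013), 257–311; arXiv:0804.1654.
- [De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.
- [DG] P. Deligne and A. Goncharov, *Groupes fondamentaux motiviques de Tate mixte*, Ann. Sci. École Norm. Sup. 38 (2005), 1–56.
- [Du] J. Dupont, *Scissors Congruences, Group Homology and Characteristic Classes*, World Scientific, 2001.
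- [Go] A. Goncharov, *Volumes of hyperbolic manifolds and mixed Tate motives*, J. Amer. Math. Soc. 12 (1999), 569–618.
- [KKK] I. Kim, S. Kim and T. Kuessner, *Homological and Bloch invariants for $\mathbb Q$-rank one spaces and flag structures*, arXiv:1210.7058.
- [Kl] H. Klingen, *Über die Werte der Dedekindschen Zetafunktion*, Math. Ann. 145 (1962), 265–272.
- [KRS] A. Kupers, D. Rudenko and I. Sierra, *Mixed Tate motives over number fields*, arXiv:2608.26392.
- [We] A. Weil, *Adeles and Algebraic Groups*, Birkhäuser, 1982.
- [Za] D. Zagier, *Hyperbolic manifolds and special values of Dedekind zeta-functions*, Invent. Math. 83 (1986), 285–301.
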